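\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sreg}{\mathrm{sreg}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\Sf}{\mathcal S_f}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-lisse affine vertex algebras of type $D_4$]
{A family of quasi-lisse affine vertex algebras of type $D_4$:
a proof without computer calculations}
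\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Vukorepa showed, with the help of a computer, that
$L_{-14/3}(D_4)$ is quasi-lisse and has only one irreducible ordinary module.
We give a short proof which needs no formula for a singular vector. It works
at every level $k_m=-6+\frac{4}{2m+1}$, and so proves their conjecture on the
whole family. Both assertions are reduced to the fact that certain polynomials
on the Cartan subalgebra have no nonzero common zero, and this fact comes down
to the oddness of $2m+1$. We also recover the associated variety and the
subregular reduction of $L_{-14/3}(D_4)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V^k(\g)$ be the universal affine vertex algebra of a simple Lie algebra
$\g$ at level $k$, and let $L_k(\g)$ be its simple quotient. This note concerns
type $D_4$ and the non-admissible levels
\[
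k_m=-6+\frac{4}{2m+1},\qquad m\in\Z_{\ge0}.
\]
The first member $L_{-2}(D_4)$ of the family belongs to the Deligne exceptional
series. It is quasi-lisse \cite{AK,AM} and has a single irreducible ordinary
module \cite{P}.

D.~Adamovi\'c and I.~Vukorepa conjectured that both properties persist for all
$m$, and that the Kazhdan--Lusztig category $KL_{k_m}$ is a semisimple braided
tensor category \cite[Conjecture~1.1]{AV}. Their main theorem
\cite[Theorem~1.2]{AV} is the case $m=1$. Its proof starts from a singular
vector with $6753$ terms and solves two systems of nine equations of degree
six, all by computer. We prove the following by hand, uniformly in $m$.

\begin{theorem}\label{main}
Let $m\ge0$ and $k=k_m$.
\begin{itemize}
\item[(1)] $L_k(D_4)$ is quasi-lisse.
\item[(2)] The only irreducible ordinary $L_k(D_4)$--module is $L_k(D_4)$
itself, and $KL_k$ is a semisimple braided tensor category.
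\item[(3)] Three singular vectors of conformal weight $2(2m+1)$ generate the
maximal ideal of $V^k(D_4)$.
\end{itemize}
\end{theorem}

The proof occupies Section~\ref{sec-main} and has three steps.
\begin{itemize}
\item The lowest component $E$ of the maximal ideal is read off, as a
$\g$--module, from the Jantzen sum formula.
\item The image of $E$ in Zhu's $C_2$--algebra, restricted to the Cartan
subalgebra, satisfies a first order differential equation. Comparing lowest
order terms at a common zero shows that this zero is the origin. This gives (1).
\item The zero set of the polynomials attached to $E$ in Zhu's theory is stable
under each simple affine reflection, except along one hyperplane. Starting
from a dominant integral zero $\mu$, such reflections produce infinitely many
zeros on the line $\C\mu$. Hence the top degree terms vanish at $\mu$, and
$\mu=0$ by the previous step. This gives (2) and (3).
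\end{itemize}
Besides textbook material, we use two general results on $V^k(\g)$, stated as
Theorems~\ref{GK} and~\ref{AJM}. Nothing from \cite{AV}, and nothing about the
case $m=0$, is assumed.

The closest earlier work is the classification of quasi-lisse levels by
Adamovi\'c, Dai and Sun \cite{ADS}. It contains assertion (1) for all $m$,
obtained by reduction to $m=0$ through parabolic Wakimoto modules and Fiebig's
equivalence. Neither tool is needed here. The differential equation of our
second step is that of the Casimir connection of De Concini, \cite{MTL} and
\cite{FMTV}. That singular vectors satisfy it is shown in
\cite[Lemma~2.1]{ADS}, and that paper also uses it to control orders of
vanishing. We include a short derivation. In our case the equation becomes the
one for Dunkl's singular polynomials \cite{Du}, whose zeros were studied in
\cite{CE}; S.~Jin \cite{Jin} has applied these polynomials to associated
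varieties in type $A$. The weights in the first step were found by C.~Jiang and
J.~Song \cite{JS}. The reflection identities in the third step are an instance
of the dynamical Weyl group symmetry \cite{EV}. The main new point is their use
to deduce (2) from the same statement that gives (1), with no classification of
modules in the category $\mathcal O$. We know of no earlier proof of (2) for
$m\ge2$, nor of one without a computer for $m=1$.

The differential equation also has a solution in closed form. In
Section~\ref{sec-variety} we use it to recover the second theorem of \cite{AV}.
Let $f_{\sreg}$ be an element of the subregular nilpotent orbit
$\mathbb O_{\sreg}$, which has partition $[5,3]$.

\begin{theorem}[{\cite[Theorem~1.3]{AV}}]\label{variety}
Let $k=-14/3$.
\begin{itemize}
\item[(1)] $X_{L_k(D_4)}=\overline{\mathbb O}_{\sreg}$.
\item[(2)] $H^0_{\DS,f_{\sreg}}(L_k(D_4))=W_k(D_4,f_{\sreg})=\C\one$.
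\end{itemize}
\end{theorem}

The list of the $405$ irreducible modules in the category $\mathcal O$ given in
\cite{AV} is neither used nor reproved.

\section{Preliminaries}

\subsection{Affine vertex algebras}
From now on $\g=\mathfrak{so}_8=\n_-\oplus\h\oplus\n_+$, with adjoint group $G$
and Weyl group $W$. We identify $\g$ with $\g^*$ and $\h$ with $\h^*$ by the
normalized invariant form, and write $\mu=(\mu_1,\dots,\mu_4)\in\h$ in the
orthonormal basis $\eps_1,\dots,\eps_4$. The positive roots are
$\eps_i\pm\eps_j$ with $i<j$. The highest root is $\theta=\eps_1+\eps_2$, and
\[
\rho=(3,2,1,0),\quad \omega_1=(1,0,0,0),\quad
\omega_3=\tfrac12(1,1,1,-1),\quad \omega_4=\tfrac12(1,1,1,1).
\]
The diagram automorphism $\sigma$ of order three permutes
$\omega_1,\omega_3,\omega_4$ cyclically. For $\alpha>0$ choose root vectors
with $(e_\alpha|f_\alpha)=1$, so that $[e_\alpha,f_\alpha]=\alpha$.

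Write $x(n)=x\otimes t^n\in\hat\g$, and abbreviate $x(0)u$ to $xu$. Let
$\alpha_i$, $s_i$ and $e_i,h_i,f_i$ ($0\le i\le4$) be the simple roots, simple
reflections and Chevalley generators of $\hat\g$, with $e_0=f_\theta(1)$ and
$f_0=e_\theta(-1)$. The shifted action of the affine Weyl group is
$w\cdot\lambda=w(\lambda+\hat\rho)-\hat\rho$, where
$\hat\rho=6\Lambda_0+\rho$.

Put $\kappa=k+6$ and assume $\kappa\ne0$. Then $V^k(\g)$ carries the Sugawara
operators $L(n)$. We denote by $KL_k$ the category of finitely generated
$L_k(\g)$--modules on which $\g[t]$ acts locally finitely. It contains every
irreducible ordinary module.

For a graded $\g$--module $M$ put $\ch M=\sum_n z^n\ch M_n$. For an integral
weight $\nu$ put
\[
\chi(\nu)=\frac{\sum_{w\in W}\det(w)e^{w(\nu+\rho)}}
{\sum_{w\in W}\det(w)e^{w\rho}} .
\]
If $\nu$ is dominant, this is the character of the irreducible module $V(\nu)$.
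The vacuum determinant of Gorelik and Kac gives the following Jantzen sum
formula.

\begin{theorem}[{\cite[Sections 2--3]{GK}}]\label{GK}
There are submodules $\mathcal J^1\supset\mathcal J^2\supset\cdots$ of
$V^k(\g)$ such that $\mathcal J^1$ is the maximal ideal and
\[
\sum_{i\ge1}\ch\mathcal J^i=\ch V^k(\g)\sum_{(\alpha,j,n)}z^{nj}\chi(n\alpha).
\]
The last sum is over all roots $\alpha$ of $\g$ and all $j,n\in\Z_{>0}$ with
$n=j\kappa-(\rho|\alpha)$.
\end{theorem}

\subsection{Zhu's $C_2$--algebra}
Let $R_V=V/C_2(V)$, and let $X_V$ be the corresponding variety. We have
$R_{V^k(\g)}=S(\g)=\C[\g]$, and we write $u''$ for the class of $u\in V^k(\g)$.
The map $u\mapsto u''$ commutes with the automorphisms of $\g$. It sends
$x_1(-n_1)\cdots x_r(-n_r)\one$ to $x_1\cdots x_r$ if all $n_i=1$, and to zero
if some $n_i\ge2$. We set
\[
F_u=u''|_{\h}\in\C[\h].
\]
If $u$ has nonzero $\h$--weight, then $F_u=0$.

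For a quotient $V$ of $V^k(\g)$, the variety $X_V$ is a closed $G$--stable cone
in $\g$. The vertex algebra $V$ is quasi-lisse if and only if $X_V$ lies in the
nilpotent cone $\mathcal N$ \cite{AK}.

\begin{theorem}[{\cite[Theorem~1.2]{AJM}}]\label{AJM}
If $\kappa\neq0$ and $v\in V^k(\g)$ is a nonzero singular vector, then
$v''\ne0$.
\end{theorem}

\subsection{Zhu's theory}
For $u\in V^k(\g)$ of conformal weight $D$, put $u[n]=u_{(n+D-1)}$. On the top
component of a highest weight module, $u[0]$ acts through an element of
$U(\g)$. For $u=x_1(-n_1)\cdots x_r(-n_r)\one$ this element is
$(-1)^{D-r}x_r\cdots x_1$ \cite{FZ}. Consequently, if $u$ has $\h$--weight
zero, then $u[0]$ acts on every highest weight vector of weight
$\lambda\equiv k\Lambda_0+\mu \pmod{\C\delta}$ by a scalar $p_u(\mu)$, where
$p_u$ is a polynomial and
\begin{equation}\label{top}
p_u=F_u+(\text{terms of degree}<D).
\end{equation}
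Here $F_u$ is homogeneous of degree $D$. We also write $p_u(\lambda)$ for
$p_u(\mu)$.

\section{Affine vertex algebras of type $D_4$ at the levels $k_m$}
\label{sec-main}

In this section $q=2m+1$ and $k=k_m$, so that $\kappa=4/q$.

\subsection{Singular vectors}

\begin{proposition}\label{sing}
The lowest nonzero homogeneous component $E$ of the maximal ideal of $V^k(\g)$
has conformal weight $2q$, and
\[
E\cong V(2\omega_1)\oplus V(2\omega_3)\oplus V(2\omega_4).
\]
\end{proposition}

\begin{proof}
In Theorem~\ref{GK} the integer $j$ must be divisible by $q$. The terms with
$nj\le2q$ therefore have $(j,n)=(q,1)$, $(q,2)$ or $(2q,1)$, and $\alpha$ has
height $3$, $2$ or $7$, respectively. There is no root of height $7$.

The three roots of height $3$ form the $\sigma$--orbit of $\eps_2+\eps_3$. They
contribute zero, because $\rho+\eps_2+\eps_3=(3,3,2,0)$ is fixed by a
reflection.

The three roots of height $2$ form the $\sigma$--orbit of $\eps_1-\eps_3$.
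Changing the signs of the last two coordinates is an element of $W$ of
determinant $1$, and it takes $\rho+2(\eps_1-\eps_3)=(5,2,-1,0)$ to
$\rho+2\omega_1$. Hence
\[
\sum_{i\ge1}\ch\mathcal J^i
=z^{2q}\bigl(\chi(2\omega_1)+\chi(2\omega_3)+\chi(2\omega_4)\bigr)+O(z^{2q+1}).
\]
Since $\mathcal J^1$ contains every $\mathcal J^i$, this proves the claim.
\end{proof}

By its definition, $E$ is killed by all $x(n)$ with $n>0$ and is stable under
all automorphisms of $\g$. In particular its three highest weight vectors are
singular. Let $J$ be the ideal that they generate, and put
$\widetilde L=V^k(\g)/J$. Let $E_0$ be the zero weight space of $E$, and let
$E^{(1)}\subset E$ be the summand $V(2\omega_1)$.

\subsection{The differential equation}

\begin{lemma}[cf.\ {\cite[Lemma~2.1]{ADS}}]\label{casimir}
For $u\in E_0$ we have the equality of one-forms on $\h$
\[
\kappa\,dF_u=\sum_{\alpha>0}F_{e_\alpha f_\alpha u}\,\frac{d\alpha}{\alpha}.
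\]
\end{lemma}

\begin{proof}
Identify $V^k(\g)$ with $U(\fa)$, where $\fa=t^{-1}\g[t^{-1}]$. The triangular
decomposition of $\g$ gives $\fa=\fa_-\oplus\fa_0\oplus\fa_+$. Let
$\Pi:U(\fa)\to S(\fa_0)$ be the projection along $\fa_-U(\fa)+U(\fa)\fa_+$.
It commutes with $L(-1)$, which is the derivation $x(-n)\mapsto nx(-n-1)$.
As $u$ is killed by $\h$ and by the positive modes, the Sugawara formula reads
\[
\kappa L(-1)u=\sum_{\alpha>0}
\bigl(e_\alpha(-1)f_\alpha u+f_\alpha(-1)e_\alpha u\bigr).
\]
Applying $\Pi$, and taking commutators in $U(\fa)$, we obtain
\begin{equation}\label{sug}
\kappa L(-1)\Pi(u)=\sum_{\alpha>0}\Pi\bigl([e_\alpha(-1),f_\alpha u]\bigr).
\end{equation}

We compare the symbols of PBW degree $2q$. The symbol of $w\in E$ is $w''$,
written in the variables $x(-1)$. On symbols, $\Pi$ sets all root vectors to
zero, and the commutator with $e_\alpha(-1)$ is a derivation with
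$x(-1)\mapsto[e_\alpha,x](-2)$. In a basis consisting of root vectors and
elements of $\h$, only for $x=f_\alpha$ does $[e_\alpha,x]$ have a nonzero
component in $\h$. So if we write $h$ for $h(-1)$ and $dh$ for $h(-2)$, where
$h\in\h$, then \eqref{sug} gives
\[
\kappa\,dF_u=\sum_{\alpha>0}
\frac{\partial(f_\alpha u)''}{\partial f_\alpha}\Big|_{\h}\,d\alpha .
\]
For the same reason
$F_{e_\alpha w}=\alpha\cdot(\partial w''/\partial f_\alpha)|_\h$ for every
$w\in E$. It remains to take $w=f_\alpha u$.
\end{proof}

Let $a_i,a_i^*$ ($1\le i\le4$) be a hyperbolic basis of $\C^8$, of weights
$\eps_i,-\eps_i$. Then $E^{(1)}\cong S^2\C^8/\C\sum_ia_ia_i^*$. The classes
$u_i$ of $a_ia_i^*$ span its zero weight space, and $\sum_iu_i=0$. For
$\alpha=\eps_i\pm\eps_j$, the operator $e_\alpha f_\alpha$ sends $u_i$ to
$u_i-u_j$, sends $u_j$ to $u_j-u_i$, and kills the other two $u_l$. Put
$F_i=F_{u_i}$ and $y_i=\mu_i^2$. Lemma~\ref{casimir} becomes
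\begin{equation}\label{system}
\kappa\,dF_i=\sum_{j\ne i}(F_i-F_j)\,\frac{d(y_i-y_j)}{y_i-y_j},
\qquad i=1,\dots,4.
\end{equation}

The solution $F=(F_1,\dots,F_4)$ is nonzero. Indeed, by Theorem~\ref{AJM} the
functions $u''$ with $u\in E^{(1)}$ form a nonzero $G$--stable space, and they
cannot all vanish on $\h$ because $G\h$ is dense in $\g$.

Moreover, $F$ is a polynomial in $y_1,\dots,y_4$. To see this, note that
changing the sign of one coordinate $\mu_l$ turns $F$ into another solution of
\eqref{system}. The two solutions agree on the hyperplane $\mu_l=0$, which
contains points where the $y_i$ are distinct. The system is regular at such a
point, so the two solutions coincide.

\begin{lemma}\label{zeros}
If a nonzero solution $F\in\C[y_1,\dots,y_4]^4$ of \eqref{system} vanishes at a
point $y$, then $y_1=y_2=y_3=y_4$.
\end{lemma}

\begin{proof}
Choose $b\in\C^4$ with distinct coordinates and $F(y+b)\ne0$. Then
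\[
F(y+zb)=z^Nc+O(z^{N+1}),\qquad N\ge1,\quad 0\ne c\in\C^4 .
\]
Fix $l$ with $c_l\ne0$, and let $B=\{j\mid y_j=y_l\}$. Restrict \eqref{system}
to this line. The coefficients of $z^{N-1}dz$ give
\[
\kappa Nc_i=\sum_{j\in B}(c_i-c_j),\qquad i\in B.
\]
Summing over $i\in B$ shows that $\sum_{j\in B}c_j=0$. The equation for $i=l$
then says that $\kappa N=|B|$, that is, $4N=q|B|$. Since $q$ is odd, $|B|=4$.
\end{proof}

\begin{proposition}\label{key}
If $\mu\in\h$ and $F_u(\mu)=0$ for all $u\in E_0$, then $\mu=0$.
\end{proposition}

\begin{proof}
The common zeros form a cone $Z$ which is stable under $W$ and $\sigma$. By
Lemma~\ref{zeros}, every $\mu\in Z$ satisfies $\mu_1^2=\dots=\mu_4^2$. If such
a $\mu$ is nonzero, it is $W$--conjugate to a nonzero multiple of $\omega_3$ or
$\omega_4$. Applying a power of $\sigma$, we get $\omega_1=(1,0,0,0)\in Z$,
which violates these equalities.
\end{proof}

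\begin{proof}[Proof of Theorem~\ref{main}(1)]
The closure of the orbit of $x\in X_{L_k(\g)}$ contains the semisimple part of
$x$, and hence a conjugate $\mu\in\h$ of it. All $u''$ with $u\in E$ vanish at
$\mu$. By Proposition~\ref{key}, $\mu=0$, so $x$ is nilpotent.
\end{proof}

\subsection{Ordinary modules}
Let $\Sigma$ be the set of weights $\lambda$ of level $k$ with $p_u(\lambda)=0$
for all $u\in E_0$. It contains the weight of every highest weight vector in an
$\widetilde L$--module.

\begin{lemma}\label{reflect}
Let $0\le i\le4$. If $\lambda\in\Sigma$ and $\lambda(h_i)\ne0$, then
$s_i\cdot\lambda\in\Sigma$.
\end{lemma}

\begin{proof}
Since positive modes kill $E$, the commutator formula gives
\[
[x(l),w[n]]=(xw)[l+n],\qquad x\in\g,\ w\in E.
\]
Let $e,f\in\g$ be the root vectors underlying $e_i,f_i$, and let $\alpha$ be
the weight of $e$. By $\mathfrak{sl}_2$--theory, $E_0$ is spanned by vectors
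$u$ with $fu=0$ and by vectors $u=ew$ with $w\in E$ of weight $-\alpha$. In the
second case $fw=0$, because the weights of $E$ have squared length at most $4$,
whereas $(2\alpha|2\alpha)=8$. Thus $E_0$ is spanned by vectors $u$ of two
kinds:
\begin{itemize}
\item[(a)] $u[0]$ commutes with $f_i$;
\item[(b)] $u[0]=[e_i,T]$, where $T$ has weight $-\alpha_i$ and commutes with
$f_i$.
\end{itemize}
In (b) we take $T=w[0]$ if $i\ne0$, and $T=w[-1]$ if $i=0$.

Let $\nu$ be any weight of level $k$ with $n=\nu(h_i)\in\Z_{\ge0}$, and let $v$
be the highest weight vector of the Verma module $M(\nu)$. The subspace
$\C[f_i]v$ is stable under $e_i$. It contains $f_i^{n+1}v$, which is a highest
weight vector of weight $s_i\cdot\nu$. In case (a), $u[0]$ is a scalar on this
subspace. In case (b), $Tv=cf_iv$ for some $c\in\C$, so on this subspace
$T=cf_i$ and $u[0]=ch_i$. Comparing the eigenvalues of $u[0]$ on $v$ and on
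$f_i^{n+1}v$, we find
\begin{align*}
p_u(s_i\cdot\nu)&=p_u(\nu)&&\text{in case (a)},\\
\nu(h_i)\,p_u(s_i\cdot\nu)&=-(\nu(h_i)+2)\,p_u(\nu)&&\text{in case (b)}.
\end{align*}
These are polynomial identities on a Zariski dense set of weights of level $k$.
They therefore hold for all weights of level $k$, and we may take
$\nu=\lambda$.
\end{proof}

\begin{proposition}\label{dominant}
If $\mu$ is a dominant integral weight of $\g$ and
$\lambda=k\Lambda_0+\mu\in\Sigma$, then $\mu=0$.
\end{proposition}

\begin{proof}
Let $N\in\Z_{>0}$. The weight $\gamma=2N\mu$ lies in the root lattice, so the
translation $t_\gamma$ belongs to the affine Weyl group. By
\cite[Section~6.5]{K},
\[
t_\gamma(\alpha+n\delta)=\alpha+\bigl(n-(\alpha|\gamma)\bigr)\delta,\qquad
t_\gamma\cdot\lambda\equiv\lambda+\kappa\gamma\pmod{\C\delta}.
\]
Take a reduced expression $t_\gamma=s_{i_r}\cdots s_{i_1}$, and put
$\lambda_0=\lambda$ and $\lambda_j=s_{i_j}\cdot\lambda_{j-1}$. The real root
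$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ is positive, and
$t_\gamma\beta_j$ is negative. Writing $\beta_j=\alpha+n\delta$, we therefore
have $n\ge0$ and $(\alpha|\mu)>0$. As $\mu$ is dominant, $\alpha$ is positive.
Hence
\[
\lambda_{j-1}(h_{i_j})=(\lambda+\hat\rho\,|\,\beta_j)-1
=(\mu|\alpha)+\bigl((\rho|\alpha)-1\bigr)+n\kappa>0 .
\]
So Lemma~\ref{reflect} applies at every step, and
$t_\gamma\cdot\lambda\in\Sigma$.

This means that, for $u\in E_0$, the polynomial $z\mapsto p_u(z\mu)$ vanishes
at $z=1+2N\kappa$ for every $N$. It is therefore zero. By \eqref{top}, its
coefficient of $z^{2q}$ is $F_u(\mu)$. Now Proposition~\ref{key} gives $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
Let $M$ be an $\widetilde L$--module on which $\g[t]$ acts locally finitely. We
claim that $M$ is generated by $\g[t]$--invariant vectors.

We may assume that $M$ is generated by a finite-dimensional
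$\g[t]$--submodule. This submodule is killed by $t^n\g[t]$ for large $n$, so
$t\g[t]$ acts trivially on its composition factors. Hence $M$ has a finite
filtration whose quotients are highest weight modules with finite-dimensional
top components. By Proposition~\ref{dominant}, these top components are trivial
$\g$--modules, and so have conformal weight zero. It follows that the
generalized eigenvalues of $L(0)$ on $M$ lie in $\Z_{\ge0}$, and that the
generalized eigenspace $M_0$ generates $M$. Positive modes kill $M_0$, and $\g$
acts trivially on it by Weyl's theorem. This proves the claim.

A $\g[t]$--invariant vector has conformal weight zero, so the maximal ideal of
$\widetilde L$ contains no nonzero invariant vector. By the claim this ideal is
zero. Thus $\widetilde L=L_k(\g)$, which is (3).

A nonzero invariant vector $w\in M$ generates a copy of $L=L_k(\g)$, through
the map $a\mapsto a_{(-1)}w$. So every $M$ as above is a direct sum of copies
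of $L$. In particular, $L$ is the only irreducible ordinary module and $KL_k$
is semisimple.

Finally, the objects of $KL_k$ are the modules $A\otimes L$, with $A$ a
finite-dimensional vector space. The intertwining operators of type
$\binom{L}{L\ L}$ are the multiples of the vertex operator map $Y$. Hence tensor
products exist, and $(A\otimes L)\boxtimes(B\otimes L)=(A\otimes B)\otimes L$.
The associativity and skew-symmetry of $Y$ give the usual associativity
constraint and braiding of vector spaces. So $KL_k$ is a braided tensor
category, equivalent to that of finite-dimensional vector spaces.
\end{proof}

\section{Proof of Theorem \ref{variety}}\label{sec-variety}

\subsection{Projection of the singular vectors to $S(\g)$}
We keep the notation of Section~\ref{sec-main}. Since $J=U(\fa)E$,
Theorem~\ref{main}(3) gives $R_{L_k(\g)}=\C[\g]/I$, where $I$ is generated by
the functions $u''$, $u\in E$.

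Let $\langle\,,\rangle$ be the invariant form on $\C^8$. The dual of $E^{(1)}$
is the space of traceless self-adjoint operators $S$ on $\C^8$, the value of
$S$ on the class of $ab\in S^2\C^8$ being $\langle Sa,b\rangle$. For $A\in\g$,
let $\Phi(A)$ be the operator which corresponds to the functional
$u\mapsto u''(A)$. The matrix coefficients of $\Phi$ and their images under
$\sigma$ and $\sigma^2$ generate $I$.

\begin{proposition}\label{formula}
Up to a nonzero constant factor, $\Phi(A)$ is the coefficient of $z^{2q}$ in
\[
\det(1-zA)^{q/4}\,(1-zA)^{-1}.
\]
\end{proposition}

\begin{proof}
Let $[z^q]$ denote the coefficient of $z^q$, and consider Dunkl's polynomials
(cf.\ \cite{Du,CE,Jin})
\[
P_i=[z^q]\frac{H(z)}{1-zy_i},\qquad H(z)=\prod_{j=1}^4(1-zy_j)^{q/4}.
\]
For $A\in\h$, the two operators in the statement act on both $a_i$ and $a_i^*$
by $F_i$ and by $P_i$, respectively. By equivariance and the density of $G\h$,
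it suffices to prove that $F$ is proportional to $P=(P_1,\dots,P_4)$.

We have $\sum_iP_i=[z^q](4H-\kappa zH')=0$. For $j\ne i$,
\[
\kappa\frac{\partial P_i}{\partial y_j}
=-[z^q]\frac{zH(z)}{(1-zy_i)(1-zy_j)}=-\frac{P_i-P_j}{y_i-y_j}.
\]
These two facts show that $P$ solves \eqref{system}. For any polynomial
solution, the components $i$ and $j$ agree on the hyperplane $y_i=y_j$. Since
also $\sum_iF_i=0$, the values of $F$ and $P$ at $y=(1,0,0,0)$ are both
multiples of $(3,-1,-1,-1)$. At this point $P_1=(-1)^q\binom{q/4-1}{q}\ne0$.
So $F-cP$ vanishes there for some $c\in\C$, and $F=cP$ by Lemma~\ref{zeros}.
\end{proof}

We normalize $\Phi$ so that the constant factor is $1$.

\subsection{The associated variety}
If $A$ is nilpotent, Proposition~\ref{formula} gives $\Phi(A)=A^{2q}$. Let
$q=3$. The only nilpotent orbit with $A^6\ne0$ is the regular one, with
partition $[7,1]$. Its complement in $\mathcal N$ is
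$\overline{\mathbb O}_{\sreg}$, which is stable under $\sigma$. So the zero set
of $I$ in $\mathcal N$ is $\overline{\mathbb O}_{\sreg}$. As
$X_{L_k(\g)}\subset\mathcal N$, this proves Theorem~\ref{variety}(1).\qed

\begin{remark}
For $m\ge2$ we have $A^{2q}=0$ on all of $\mathcal N$, so
$X_{L_{k_m}(\g)}=\mathcal N$. The associated varieties at these levels are also
determined in \cite{ADS}.
\end{remark}

\subsection{The subregular reduction}
Let $q=3$. The Lie algebra $\g$ has an outer automorphism $\tau$ of order three
whose fixed subalgebra is $\mathfrak{sl}_3$, embedded in $\mathfrak{so}_8$ by
its adjoint representation (cf.\ \cite[Chapter~8]{K}). Let $(e,h,f)$ be a
principal $\mathfrak{sl}_2$--triple of this subalgebra. Under the triple,
$\C^8=V_5\oplus V_3$, where $V_n$ is irreducible of dimension $n$. So $f$ is
subregular, and $\g=\bigwedge^2\C^8\cong3V_3\oplus V_5\oplus2V_7$.

Let $\Sf=f+\g^e$ be the Slodowy slice. Grade $\C[\Sf]$ by giving weight $j+1$
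to the linear coordinates on $\g^e_j=\{x\in\g^e\mid[h,x]=2jx\}$. These weights
are $2,2,2,3,4,4$. We use the following general facts from \cite{KW} and
\cite[Section~4]{Ar}.
\begin{itemize}
\item $W^k(\g,f)$ is strongly generated by fields of these weights, and
$R_{W^k(\g,f)}=\C[\Sf]$ as a graded algebra. The class of the conformal vector
$\omega$ is a multiple of the function $A\mapsto(A|A)$ on $\Sf$.
\item $\mathcal H=H^0_{\DS,f}(L_k(\g))$ is a quotient of $W^k(\g,f)$, and
$R_{\mathcal H}=\C[\Sf]/I_f$, where $I_f$ is the restriction of $I$ to $\Sf$.
\end{itemize}
Since $f\in X_{L_k(\g)}$, we have $\mathcal H\ne0$.

Let $a\in V_5$ be a highest weight vector, and put
$\ell(A)=\langle\Phi(A)a,a\rangle$ for $A\in\Sf$. Then $\ell\in I_f$. Since
$\Phi$ is equivariant of degree $6$ and $ha=4a$, the function $\ell$ has weight
$6-4=2$. We evaluate it at $A=f+e$. This element is conjugate to $h$, with
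eigenvalues $0,\pm2,\pm4$ on $V_5$ and $0,\pm2$ on $V_3$. Thus $\tr A^2=48$,
and $A^6=20A^4-64A^2$ on $V_5$. By Proposition~\ref{formula},
\[
\Phi(A)=A^6-\tfrac38\tr(A^2)\,A^4+c_1A^2+c_2
\]
for some scalars $c_1,c_2$. As $\langle A^ja,a\rangle=0$ for $j<4$, we obtain
\[
\ell(f+e)=(20-18)\,\langle f^4a,a\rangle\ne0 .
\]

The automorphism $\tau$ preserves $I_f$ and fixes $f+e$. Therefore
$\ell+\tau\ell+\tau^2\ell$ is a nonzero $\tau$--invariant element of $I_f$ of
weight two. The weight two subspace of $\C[\Sf]$ is dual to $\g^e_1$, and
$(\g^e_1)^\tau=\g^e_1\cap\mathfrak{sl}_3=\C e$. So the invariant elements of
weight two form a line, and this line contains the class of $\omega$. Hence the
image of $\omega$ in $\mathcal H$ lies in $C_2(\mathcal H)$.

Now $\mathcal H$ is $\Z_{\ge0}$--graded and has no vector of weight one, so
$C_2(\mathcal H)$ is zero in weight two. Thus $\omega=0$ in $\mathcal H$. Then
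$L(0)=0$ on $\mathcal H$, and $\mathcal H=\C\one$. This is therefore the simple
quotient of $W^k(\g,f)$, which proves Theorem~\ref{variety}(2).\qed

\end{document}
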